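# Gelfand–Tsetlin dynamics with an Askey–Wilson wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nteka constructed $q$-deformed dynamics on symplectic Gelfand–Tsetlin patterns whose bottom row is a Markov chain. We extend her theorem to a wall with all four Askey–Wilson parameters and compute the transition probabilities. The main step is a new pattern formula for the Koornwinder polynomials at Macdonald parameter $t=0$. We also prove her conjecture on the Whittaker diffusions of types $B$ and $D$ started from $-\infty$.

## 1. Known results and what is new

**Dynamics.** Warren and Windridge [WW] treated $q=0$; see also Cuenca and Mucciconi [CM]. Nteka [N, Theorems 4.3.1 and 5.1.1] treated $0<q<1$, with no free parameter at the wall. Her bottom row is a Doob transform by a sum over patterns. She conjectured that this sum is a $t=0$ Koornwinder polynomial [N, Conjecture 2.5.2], and her fixed-time laws are conditional on that conjecture.

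**Formulas.**

- Van Diejen and Emsiz diagonalised the $q$-Toda chain with a four-parameter wall [DE1]. They also gave a branching rule as a signed sum over subsets of columns [DE2]. General formulas of alcove-walk type are in [CGR].
- Rains [Ra, §5] found product formulas for branching when the last variable equals the boundary parameter $t_0$, and for the change $t_0\mapsto t_0t$. He describes the general branching coefficients as far from a closed form.
- With all boundary parameters zero, Ravinder [Rv] gives pattern-indexed bases of the type $C$ local Weyl modules. Their graded characters are the polynomials in Nteka's conjecture.
- Belousov, Derkachov and Khoroshkin [BDK] obtained a Givental formula for the differential Toda chain with two boundary parameters.

To my knowledge the following results are new.

1. **Theorem 1** is a pattern formula with four arbitrary boundary parameters and arbitrary variables. Its weights are local. They are positive when $t_0t_1t_2t_3\ge0$ and the variables are at least $1$.
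2. **Theorem 2** gives pattern dynamics whose bottom row is the Doob transform of the four-parameter $q$-Toda chain, with explicit transition probabilities. It also gives a three-parameter deformation of Nteka's process with product-form rates.
3. **Theorem 3** proves [N, Conjecture 8.3.3], under a weaker entrance condition.

The product kernels $B^\circ,C^\circ$ below are the $t=0$ forms of Rains' coefficients. For them I claim only the dynamics and the derivation given here. I do not prove positivity in Theorem 1 when $t_0t_1t_2t_3<0$.

## 2. Statements

Fix $0<q<1$ and write $(x)_k=(x;q)_k$, with $1/(q)_k=0$ for $k<0$. Let $\Lambda_n$ be the set of partitions with at most $n$ parts. Missing parts are $0$, and $\lambda_0=\infty$. Put
$$\psi_r(\lambda,\mu)=\prod_{i=1}^r\binom{\lambda_i-\lambda_{i+1}}{\lambda_i-\mu_i}_q,\qquad E(a)=\sum_i(a_i+a_i^{-1}).$$
Let $\mathbf t=(t_0,t_1,t_2,t_3)\in(-1,1)^4$ have elementary symmetric functions $\sigma_k$, and set $T=\sigma_4$.

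### 2.1 Quoted facts

Put $\kappa=1+q^{-1}$, $\omega=\sigma_1+\sigma_3/q$, $\omega'=-\sigma_3-T\sigma_1/q$ and $Y_l=q^{-l}+Tq^{l-1}$. Define rational functions $b_l,c_l$ of $\mathbf t$ by
$$Y_lb_l-\kappa c_l=\omega,\qquad Y_lc_l-\kappa Tb_l=\omega'. \tag{1}$$
In particular $c_0=(T\sigma_1-\sigma_3)/(1-T)$. Let
$$\alpha_l=\frac{(1-Tq^{l-1})\prod_{i=1}^3(1-t_0t_iq^l)}{t_0(1-Tq^{2l-1})(1-Tq^{2l})},\qquad
\beta_l=\frac{t_0(1-q^l)\,\Pi_{l-1}}{(1-Tq^{2l-2})(1-Tq^{2l-1})},$$
where $\Pi_l=\prod_{1\le i<j\le3}(1-t_it_jq^l)$. Put $\gamma_0=0$, $\gamma_l=\alpha_{l-1}\beta_l$, and
$$h_l=\gamma_1\cdots\gamma_l=\frac{(q)_l\prod_{0\le i<j\le 3}(t_it_j)_l}{(T)_{2l}(Tq^{l-1})_l}.$$

The monic Askey–Wilson polynomials satisfy [GR, Ch. 7]
$$(x+x^{-1})p_l=p_{l+1}+b_lp_l+\gamma_lp_{l-1},\qquad b_l=t_0+t_0^{-1}-\alpha_l-\beta_l,$$
so that $p_l(t_0)=\alpha_0\cdots\alpha_{l-1}$. They are orthogonal on $x+x^{-1}\in[-2,2]$, so $|b_l|<2$ and $p_l(x)>0$ for $x>0$. For $a>1$, the sequence $a^{-l}p_l(a)$ has a positive limit.

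The $t=0$ Koornwinder polynomial $K_\lambda(x;\mathbf t)$, $\lambda\in\Lambda_n$, is the hyperoctahedral orbit sum $m_\lambda$ plus orbit sums lower in dominance order. These polynomials are orthogonal on the torus for the inner product $\langle\cdot,\cdot\rangle$ with weight
$$\Delta=\prod_i\Big|\frac{(x_i^2)_\infty}{\prod_k(t_kx_i)_\infty}\Big|^2\prod_{i<j}|(x_ix_j)_\infty(x_i/x_j)_\infty|^2 .$$
In this monic normalisation, the Pieri formula of [DE1, §4] reads $H_nK=E(x)K$, where $H_n=H_n^{\mathbf t}$ acts on $\lambda$ by
$$H_nf(\lambda)=\sum_{i=1}^n\big[(1-q^{\lambda_{i-1}-\lambda_i})f(\lambda+e_i)+d_if(\lambda-e_i)\big]+(b_{\lambda_n}-q^{\lambda_{n-1}}c_{\lambda_n})f(\lambda). \tag{2}$$
Here $d_i=1-q^{\lambda_i-\lambda_{i+1}}$ for $i\le n-2$, and
$$d_{n-1}=(1-q^{\lambda_{n-1}-\lambda_n})(1-Tq^{\lambda_{n-1}+\lambda_n-1}),\qquad d_n=\gamma_{\lambda_n}(1-Tq^{\lambda_{n-1}+\lambda_n-1}).$$

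### 2.2 The pattern formula

On sequences $f(l)$, $l\ge0$, define $Yf(l)=Y_lf(l)$ and
$$Xf(l)=f(l+1)+b_lf(l)+\gamma_lf(l-1),$$
$$Zf(l)=Tq^lf(l+1)+c_lf(l)+q^{1-l}\gamma_lf(l-1).$$
For a parameter $z$ put
$$U_m=1-q^mY+Tq^{2m-1},\qquad D_m=1+zq^{m-1}Z+z^2Tq^{2m-2},\qquad J_m=X+q^m(zY-Z).$$
Let $g(m,l)=(q)_{m-l}(T)_{m+l}$. Let $v_m(l)=p_l(z)/g(m,l)$ for $l\le m$, and $v_m(l)=0$ for $l>m$. The **wall weight** $V_m$ is the matrix with columns
$$V_m(\cdot,k)=\frac{z^k\,D_mD_{m-1}\cdots D_{k+1}v_k}{(q)_{m-k}(Tq^{2k})_{m-k}}\qquad(0\le k\le m), \tag{3}$$
its other columns being zero. It is supported on $[0,m]^2$.

For $n=r+1\ge2$, $\lambda,\mu\in\Lambda_n$ and $\nu\in\Lambda_r$, define
$$C_z(\lambda,\mu)=\mathbf 1_{\lambda_n=\mu_n}\,z^{|\lambda|-|\mu|}\,\psi_{r-1}(\lambda,\mu)\,\frac{g(\lambda_r,\lambda_n)}{(q)_{\lambda_r-\mu_r}},$$
$$B_z(\mu,\nu)=z^{|\nu|-\nu_r-|\mu|+\mu_n}\,\psi_{r-1}(\mu,\nu)\,V_{\mu_r}(\mu_n,\nu_r).$$
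Their product vanishes unless $\mu_n=\lambda_n$ and $\nu\preceq(\mu_1,\dots,\mu_r)\preceq\lambda$, where $\preceq$ denotes interlacing.

**Theorem 1.** *For all $\mathbf t\in(-1,1)^4$, with $z=1/a_n$,*
$$K_\lambda(a_1,\dots,a_n;\mathbf t)=\sum_{\mu,\nu}C_z(\lambda,\mu)B_z(\mu,\nu)\,K_\nu(a_1,\dots,a_{n-1};\mathbf t).$$
*If $T\ge0$ and $a_n\ge1$, both weights are strictly positive on every such interlacing triple.*

Iteration writes $K_\lambda$ as a sum over symplectic patterns with $2n-1$ rows. It also continues $K_\lambda$ rationally in $\mathbf t$, with no poles in $T<1$. The condition $a_n\ge1$ loses nothing among positive variables, because $K_\lambda$ is invariant under $a_i\mapsto1/a_i$.

### 2.3 The dynamics

Define $H'_{n,z}$ on functions on $\Lambda_n$, extended by zero, as follows. Write $r=n-1$ and $m=\mu_r$, and let the matrices act on the last coordinate:
$$\begin{aligned}H'_{n,z}f(\mu)={}&\sum_{i<r}\big[(1-q^{\mu_{i-1}-\mu_i})f(\mu+e_i)+(1-q^{\mu_i-\mu_{i+1}})f(\mu-e_i)\big]\\&+(1-q^{\mu_{r-1}-m})(U_{m+1}f)(\mu+e_r)+(D_mf)(\mu-e_r)\\&+(J_mf)(\mu)+zTq^m(q^{\mu_{r-1}}-\kappa q^m)f(\mu).\end{aligned}\tag{4}$$
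For $\lambda,\mu\in\Lambda_n$, $\nu\in\Lambda_{n-1}$ and $l=\mu_n$, also put
$$B^\circ(\mu,\nu)=t_0^{|\nu|-|\mu|}\psi_{n-1}(\mu,\nu)\frac{\prod_{i=1}^3(t_0t_i)_l}{(Tq^{l-1})_l}\frac{(T)_{\mu_{n-1}+l}}{(T)_{\nu_{n-1}+l}},$$
$$C^\circ(\lambda,\mu)=t_0^{|\lambda|-|\mu|}\psi_n(\lambda,\mu)\frac{\Pi_l\Pi_{l+1}\cdots\Pi_{\lambda_n-1}}{(Tq^{2l})_{\lambda_n-l}}.$$

In the two models below, row $k$ takes values in $\Lambda_j$. It carries a matrix $G_k$ and a kernel $L_k$ to row $k-1$. Row $0$ is a single point.

| Model | Row $k$ | $G_k$ | $L_k$ |
|---|---|---|---|
| I | $1$ (with $j=1$) | $H_1^{\mathbf t}$ | $p_l(a_1)$ |
| I | $2j-2$, $j\ge2$ | $H'_{j,1/a_j}$ | $B_{1/a_j}$ |
| I | $2j-1$, $j\ge2$ | $H_j^{\mathbf t}$ | $C_{1/a_j}$ |
| II | $2j-1$ | $H_j^{(1/a_j,t_1,t_2,t_3)}$ | $B^\circ$ at $t_0=1/a_j$ |
| II | $2j$ | $H_j^{(0,t_1,t_2,t_3)}$ | $C^\circ$ at $t_0=1/a_j$ |

In **Model I** assume $T\ge0$ and all $a_j\ge1$. In **Model II** assume $t_1,t_2,t_3\in(-1,1)$ and $a_j>\max(0,t_1,t_2,t_3,t_1t_2t_3)$.

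A *pattern* is a sequence $(x^1,\dots,x^N)$ with positive weight $\prod_kL_k(x^k,x^{k-1})$. Let $F_N(x)$ be the total weight of the finitely many patterns with bottom row $x^N=x$. Let $\pi_x$ be the normalised weight on them. The dynamics has two rules.

1. If row $k-1$ is at $u$, row $k$ jumps from $x$ to $y\ne x$ at rate $G_k(x,y)L_k(y,u)/L_k(x,u)$.
2. If row $k-1$ moves to $v$ and $L_k(x,v)=0$, row $k$ moves at once to $y$ with probability proportional to $G_k(x,y)L_k(y,v)$. This rule is then applied to the next row.

**Theorem 2.** *In either model, start the process from $\pi_\lambda$.*

*(a) The process is well defined and does not explode. The bottom row is a Markov chain with rates $G_N(x,y)F_N(y)/F_N(x)$. Given its history up to time $\tau$, the pattern at time $\tau$ has law $\pi_{x^N(\tau)}$.*

*(b) Suppose $G_N=H_n^{\mathbf t'}$, that is, $N$ is odd in Model I or arbitrary in Model II. Then $F_N(x)=K_x(a;\mathbf t')$. If $\mathbf t'\in(-1,1)^4$, then, with $K$ and $\langle\cdot,\cdot\rangle$ taken at $\mathbf t'$,*
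$$\mathbb P\big(x^N(\tau)=\mu\big)=e^{-\tau E(a)}\,\frac{K_\mu(a)}{K_\lambda(a)}\,\frac{\langle e^{\tau E}K_\lambda,K_\mu\rangle}{\langle K_\mu,K_\mu\rangle}.$$

**Explicit rates in Model II.** Here rule 2 is ordinary pushing. Let $x\in\Lambda_j$ be a row and $u$ the row above it. Put $\bar a=a_j$ on odd rows and $\bar a=1/a_j$ on even rows. Nteka's right and left rates for $x_i$ are
$$\bar a\,\frac{(1-q^{u_{i-1}-x_i})(1-q^{x_i-x_{i+1}+1})}{1-q^{x_i-u_i+1}},\qquad \bar a^{-1}\frac{(1-q^{x_i-u_i})(1-q^{x_{i-1}-x_i+1})}{1-q^{u_{i-1}-x_i+1}}.$$
Rule 1 multiplies five of them by the following factors, where $\theta=t_1t_2t_3/a_j$ and $l=x_j$. It leaves the others unchanged.

| Row | Jump | Factor |
|---|---|---|
| odd | $x_{j-1}$ right | $1-\theta q^{x_{j-1}+l}$ |
| odd | $x_j$ right | $\dfrac{(1-\theta q^{l-1})(1-\theta q^{x_{j-1}+l})\prod_{i=1}^3(1-t_iq^l/a_j)}{(1-\theta q^{2l-1})(1-\theta q^{2l})(1-\theta q^{u_{j-1}+l})}$ |
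| odd | $x_j$ left | $\dfrac{\Pi_{l-1}(1-\theta q^{u_{j-1}+l-1})}{(1-\theta q^{2l-2})(1-\theta q^{2l-1})}$ |
| even | $x_j$ right | $\Pi_l/(1-\theta q^{l+u_j})$ |
| even | $x_j$ left | $1-\theta q^{l+u_j-1}$ |

At $t_1=t_2=t_3=0$, part (a) is [N, Theorem 5.1.1]. Part (b) then gives [N, Conjecture 2.5.2] and makes [N, Proposition 6.0.2 and Corollary 6.0.3] unconditional.

## 3. The wall weight

The identities in Sections 3 and 4 are rational in $\mathbf t$ and $z$, so we may prove them for generic values. We use the entries
$$U_m(l,l)=(1-q^{m-l})(1-Tq^{m+l-1}),\quad J_m(l,l+1)=1-Tq^{m+l},\quad J_m(l,l-1)=\gamma_l(1-q^{m-l+1}). \tag{5}$$
We also use the relations
$$\begin{aligned}qXY-YX&=(q-q^{-1})Z+(q-1)\omega,\\ qYZ-ZY&=(q-q^{-1})TX+(q-1)\omega',\\ qZX-XZ&=(q^2-1)Y+\text{const}.\end{aligned}\tag{6}$$
The first two are immediate off the diagonal, and on the diagonal they are (1). The third follows by substituting the first into Zhedanov's relation (see [Ko]):
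$$(q+q^{-1})XYX-X^2Y-YX^2=q^{-1}(q-1)^2\omega X+(q-q^{-1})^2Y+\text{const}.$$

**Lemma 1.** *For $m\ge0$, with $v_{-1}=0$:*

1. $U_{m+1}D_{m+1}-qD_mU_m=-(q-q^{-1})zTq^{2m}J_m+\mathrm{const}$.
2. $J_{m+1}D_{m+1}D_m-(1+q)D_{m+1}J_mD_m+qD_{m+1}D_mJ_{m-1}=0$.
3. $U_mU_{m+1}J_{m+1}-(1+q)U_mJ_mU_{m+1}+qJ_{m-1}U_mU_{m+1}=0$.
4. $U_mv_m=v_{m-1}$ *and* $(1-Tq^{2m-2})J_mv_m=z^{-1}D_mv_{m-1}+\rho_mv_m$, *where*
$$\rho_m=z(1-Tq^{2m-2})(1+Tq^{2m-1})+\omega q^m+\omega'q^{2m-1}.$$

*Proof.* For part 1, expand and use the second relation in (6).

For part 2, put $u=zq^m$. Since $(1+q)J_m=J_{m+1}+qJ_{m-1}$, the left side equals $u[J_{m+1}D_m-D_{m+1}J_{m-1},Z]$. Modulo polynomials in $Z$, the first entry of this commutator is
$$\frac{u^2}{q}\big(qYZ-ZY-(q-q^{-1})TX\big)-\frac uq\big(qZX-XZ-(q^2-1)Y\big).$$
This is a scalar by (6).

In the same way, the left side of part 3 is $-q^{m+1}[Y,U_mJ_{m+1}-J_{m-1}U_{m+1}]$. The second entry is diagonal by (5).

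The first identity of part 4 follows from (5). For the second, let $M=(1-Tq^{2m-2})J_m-z^{-1}D_mU_m-\rho_m$. By (5) and (1),
$$M(l,l+1)=(1-Tq^{m+l})(1-Tq^{m+l-1}),\qquad M(l,l-1)=\gamma_l(1-q^{m-l+1})(1-q^{m-l}),$$
$$M(l,l)=U_m(l,l)(b_l-z-z^{-1}).$$
Hence $Mv_m(l)=0$ for $l\ge m$. For $l<m$,
$$Mv_m(l)=\frac{p_{l+1}(z)+(b_l-z-z^{-1})p_l(z)+\gamma_lp_{l-1}(z)}{g(m-1,l)}=0.\qquad\square$$

Write $M^\dagger(l,k)=h_lM(k,l)/h_k$. Then $X$, $Y$ and $U_m$ are self-adjoint.

**Lemma 2.** *With $V_{-1}=0$, for all $m\ge0$,*
$$V_mU_m=D_mV_{m-1},\qquad V_m^\dagger=V_m,\qquad J_mV_m=V_mJ_m^\dagger.$$

*Proof.* The first identity is immediate from (3) and (5). The other two hold for $m=-1$ and $m=0$. Assume them for $m-1$ and $m$.

Taking adjoints in the first identity gives $U_mV_m=V_{m-1}D_m^\dagger$. By Lemma 1(1), there are scalars $c,c'$ with
$$U_{m+1}V_{m+1}U_{m+1}=U_{m+1}D_{m+1}V_m=qD_mV_{m-1}D_m^\dagger+cJ_mV_m+c'V_m.$$
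The right side is self-adjoint, and $U_{m+1}(l,l)\ne0$ for $l\le m$. So $V_{m+1}$ is self-adjoint on $[0,m]^2$. Since $D_i(i,i-1)=z\gamma_i$, formula (3) gives
$$V_{m+1}(m+1,k)=z^{m+1}\frac{h_{m+1}}{h_k}v_{m+1}(k)=\frac{h_{m+1}}{h_k}V_{m+1}(k,m+1).$$
Thus $V_{m+1}^\dagger=V_{m+1}$.

Let $\Theta=J_{m+1}V_{m+1}-V_{m+1}J_{m+1}^\dagger$. It is skew-adjoint and supported on $[0,m+1]^2$. The adjoint of Lemma 1(3) and the induction hypothesis give
$$V_{m+1}J_{m+1}^\dagger U_{m+1}U_m=\big((1+q)D_{m+1}J_mD_m-qD_{m+1}D_mJ_{m-1}\big)V_{m-1}.$$
By Lemma 1(2) this equals $J_{m+1}V_{m+1}U_{m+1}U_m$. So the columns $k\le m-1$ of $\Theta$ vanish.

Now consider column $m+1$. Modulo multiples of $v_{m+1}$, it equals $z^mD_{m+1}v_m/(1-Tq^{2m})$ in both terms of $\Theta$. For the first term this is Lemma 1(4), and for the second it follows from (3) and (5). So column $m+1$ of $\Theta$ is a multiple of $v_{m+1}$. Its diagonal entry vanishes and $v_{m+1}(m+1)\ne0$, so the column is zero. Only column $m$ remains, and skew-adjointness forces it to vanish. $\square$

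**Lemma 3.** *If $T\ge0$ and $0<z\le1$, then $D_m\ge0$ entrywise for $m\ge1$, and $V_m>0$ on $[0,m]^2$.*

*Proof.* We first show that $c_l>-1-T$.

- If $T=0$, then $c_l=-\sigma_3q^l$ and $|\sigma_3|<1$.
- Suppose $T>0$ and some parameter, say $t_0$, is positive. Put $t_i^*=-\sqrt T/t_i$. By (1), $c_l(\mathbf t)=\sqrt T\,b_l(\mathbf t^*)$. We have $t_0^*<0$ and $|t_i^*t_j^*|<1$ for $i\ne j$, so $\alpha_l(\mathbf t^*),\beta_l(\mathbf t^*)\le0$. Hence $c_l\ge-t_0-T/t_0>-1-T$.
- If all $t_i<0$, then $c_0>0$ and $\omega'>0$. For $l\ge1$, use (1) with $b_l>-2$ and $Y_l\ge Y_1$. This gives $c_l>-2T(1+q)/(1+qT)>-1-T$.

For $u=zq^{m-1}\in(0,1]$ we get $D_m(l,l)>(1-u)(1-Tu)\ge0$. The subdiagonal of $D_m$ is positive and its superdiagonal is nonnegative. Since $v_k>0$ on $[0,k]$, formula (3) finishes the proof. $\square$

Lemma 3 gives the positivity in Theorem 1. It also shows that (4) has nonnegative off-diagonal entries in Model I. Positivity in Model II can be read from the product formulas.

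## 4. Intertwining relations

Placing a boundary operator between two type $A$ kernels follows Sklyanin's scheme, as in [BDK]. A tilde denotes the value at $t_0=0$.

**Proposition 4.** *With $\tilde H_0=0$,*
$$H_nC_z=C_zH'_{n,z},\qquad H'_{n,z}B_z=B_z(H_{n-1}+z+z^{-1})\qquad(n\ge2), \tag{7}$$
$$H_nB^\circ=B^\circ(\tilde H_{n-1}+t_0+t_0^{-1}),\qquad \tilde H_nC^\circ=C^\circ H_n\qquad(n\ge1). \tag{8}$$

*Proof.* **Step 1: the first relation in (7).** Work first with functions of integers $\lambda_1\ge\dots\ge\lambda_r$ and an unrelated coordinate $\lambda_n\ge0$. Let $s$ be multiplication by $q^{\lambda_r}$, and put
$$H_+f=\sum_{i\le r}(1-q^{\lambda_{i-1}-\lambda_i})f(\lambda+e_i),\qquad H_-f=\sum_{i<r}(1-q^{\lambda_i-\lambda_{i+1}})f(\lambda-e_i)+f(\lambda-e_r).$$
Let $R$ and $S$ be the terms of $H_+$ and $H_-$ that move $\lambda_r$. Define
$$A(\lambda,\mu)=\mathbf 1_{\lambda_n=\mu_n}\frac{z^{|\lambda|-|\mu|}\psi_{r-1}(\lambda,\mu)}{(q)_{\lambda_r-\mu_r}},\qquad \mathcal H=H_++H_-+R(Ts^2/q-sY)+X-sZ.$$

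By Macdonald's Pieri rules [M, VI (6.24)], $H_\pm$ and $A$ are the matrices of multiplication by $\sum x_i^{\pm1}$ and $\prod_i(z/x_i)_\infty^{-1}$ on the $GL_r$ $q$-Whittaker Laurent polynomials. So $H_\pm A=AH_\pm$. Moreover,
$$sA=A(1-zS)s,\qquad RsA=A(Rs-zs). \tag{9}$$
The first identity follows from $zA(\lambda,\mu+e_r)=(1-q^{\lambda_r-\mu_r})A(\lambda,\mu)$. For the second, the $(\lambda,\mu)$ entries of $RsA$, $ARs$ and $zAs$ are $A(\lambda,\mu-e_r)$ times, respectively,
$$q^{\lambda_r+1}-q^{\mu_{r-1}+1},\qquad q^{\mu_r}-q^{\mu_{r-1}+1},\qquad q^{\mu_r}-q^{\lambda_r+1}.$$

By (9), $\mathcal HA=AH'$ with
$$H'=H_++H_-+\tfrac Tq(Rs-zs)(1-zS)s-Y(Rs-zs)+X-Z(1-zS)s.$$
Using $Ss=q^{-1}sS$ and $RsSs=q(s^2-q^{\mu_{r-1}}s)$, this becomes exactly (4).

By (5), the operators $\mathcal H$, $H'$ and $A$ preserve the space of functions supported on $\Lambda_n$. So the identity holds for their restrictions to $\Lambda_n$, which we use from now on. There, comparison of (2) and (5) gives $H_n=g\mathcal Hg^{-1}$, where $g=g(\lambda_r,\lambda_n)$. Since $C_z=gA$, the first relation in (7) follows.

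**Step 2: the second relation in (7).** Extend $\dagger$ to matrices on $\Lambda_n$, replacing $h$ by the weight $w(\lambda)=h_{\lambda_n}\prod_{i<r}(q)_{\lambda_i-\lambda_{i+1}}$. Then $H_+^\dagger=H_-$ and $R^\dagger=S$. Comparison with (2) gives $\mathcal H^\dagger=H_n$.

Let $\mathcal V$ act by $V_{\mu_r}$ on the last coordinate. Lemma 2 gives $H'\mathcal V=\mathcal VH'^\dagger$. Indeed, the blocks that raise, lower and fix $m=\mu_r$ read
$$U_{m+1}V_{m+1}=V_mD_{m+1}^\dagger,\qquad D_mV_{m-1}=V_mU_m,\qquad J_mV_m=V_mJ_m^\dagger.$$
The rest of (4) is self-adjoint and commutes with $\mathcal V$. Therefore
$$H'\mathcal VA^\dagger=\mathcal V(AH')^\dagger=\mathcal VA^\dagger H_n,\qquad\text{where}\quad (\mathcal VA^\dagger)(\mu,(\ell,\nu))=\frac{z^\ell B_z(\mu,\nu)}{(q)_{\ell-\mu_1}}.$$
Take the $(\mu,(\ell,\nu))$ entry, divide by $z^\ell$ and let $\ell\to\infty$. Each side has a bounded number of terms. The two moves of the first part $\ell$ contribute $z+z^{-1}$, and the other entries of $H_n$ tend to those of $H_{n-1}$. This proves (7).

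**Step 3: the first relation in (8).** For $n=1$ it is the recurrence for $p_l(t_0)$. For $n\ge2$ take $z=1/t_0$. We claim that
$$D_mv_{m-1}=\tilde\gamma_mv_m,\qquad J_mv_m=(t_0+t_0^{-1}+\tilde\omega q^m)v_m. \tag{10}$$

Write $p(x)=(p_l(x))_l$. The Askey–Wilson difference equation at $x=t_0$ puts $Yp(t_0)$ in the span of $p(t_0)$ and $p(qt_0)$. The first relation in (6) then gives $Zp(t_0)=(qt_0Y+\text{const})p(t_0)$. Fixing the constant at $l=0$ yields
$$c_l+Tq^l\alpha_l+q^{1-l}\beta_l=t_0(qY_l-q-\tilde\sigma_2). \tag{11}$$

For $l\le m$ and $y=q^l$, we have $D_mv_{m-1}(l)/v_m(l)=\phi(q^m)$, where
$$\begin{aligned}\phi(s)={}&\Big(1+\frac{zsc_l}q+\frac{z^2Ts^2}{q^2}\Big)\Big(1-\frac sy\Big)\Big(1-\frac{Tsy}q\Big)\\&+z\alpha_l\frac{Tsy}q\Big(1-\frac sy\Big)\Big(1-\frac s{qy}\Big)+z\beta_l\frac sy\Big(1-\frac{Tsy}q\Big)\Big(1-\frac{Tsy}{q^2}\Big).\end{aligned}$$
Compare this quartic with $(1-s)\prod_{1\le i<j\le3}(1-t_it_js/q)$, whose value at $s=q^m$ is $\tilde\gamma_m$. The constant and leading coefficients agree. The linear coefficients agree by (11). The values at $s=y$ and $s=q/(Ty)$ agree by the definitions of $\beta_l$ and $\alpha_l$. So the quartics are equal, which is the first identity in (10).

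The second follows from Lemma 1(4) and the polynomial identity
$$t_0\tilde\gamma_m+\rho_m=(1-Tq^{2m-2})(t_0+t_0^{-1}+\tilde\omega q^m).$$

Put $\hat v(\mu,\nu)=\mathbf 1_{(\mu_1,\dots,\mu_r)=\nu}\,v_{\nu_r}(\mu_n)$. We have $zT=\tilde\sigma_3$, and (1) gives $\tilde c_m=-\tilde\sigma_3q^m$ and $\tilde b_m=\tilde\omega q^m-\kappa\tilde\sigma_3q^{2m}$. So (4), (10) and $U_{m+1}v_{m+1}=v_m$ give
$$H'\hat v=\hat v(\tilde H_{n-1}+t_0+t_0^{-1}).$$
Since $B^\circ=C_z\hat v$, Step 1 gives the first relation in (8).

**Step 4: the second relation in (8).** By Steps 1 and 2, $H_n(\lambda,\mu)\mathcal N(\mu)$ is symmetric in $\lambda,\mu$, where $\mathcal N=wg$. For $n=1$ this holds with $\mathcal N=h$. Put
$$M(\lambda,\hat\mu)=\tilde{\mathcal N}(\lambda)B^\circ(\hat\mu,\lambda)/\mathcal N(\hat\mu),\qquad\hat\mu\in\Lambda_{n+1}.$$
Step 3 gives $MH_{n+1}=(\tilde H_n+t_0+t_0^{-1})M$. The product formula for $h_l$ gives
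$$M(\lambda,(\ell,\mu))=t_0^{-\ell}C^\circ(\lambda,\mu)/(q)_{\ell-\lambda_1}.$$
Let $\ell\to\infty$ as in Step 2. $\square$

## 5. Identification of the pattern sums

For $n\ge2$, the equation $H_nF=E(a)F$ does not determine $F$. We add a growth condition, following an idea of Baudoin and O'Connell [BOC]. Write $a^\lambda=\prod a_i^{\lambda_i}$, and use $\lesssim$ and $\asymp$ for bounds uniform in the partitions.

**Lemma 5.** *Let $\mathbf t\in(-1,1)^4$ and $a_1>\dots>a_n>1$. Suppose $F>0$, $H_nF=E(a)F$, $F(0)=1$ and $F(\lambda)\asymp a^\lambda$. Then $F(\lambda)=K_\lambda(a;\mathbf t)$.*

*Proof.* **The bound $|K_\lambda(a)|\lesssim a^\lambda$.** Let
$$\delta=\prod_i(1-x_i^{-2})\prod_{i<j}(1-x_j/x_i)(1-1/(x_ix_j)).$$
On the torus $\Delta\gtrsim|\delta|^2$, and by orthogonality $\|K_\lambda\|\le\|m_\lambda\|\lesssim1$. So the coefficients of $\delta x^{-\lambda}K_\lambda$ are uniformly bounded. This function is a polynomial in $x_2/x_1,\dots,x_n/x_{n-1},1/x_n$. At $x=a$ these variables lie in $(0,1)$ and $\delta(a)\neq0$, so the bound follows.

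**A limit at infinity.** Let $H_nf=E(a)f$, with $\varphi=a^{-\lambda}f$ bounded. Extend $\varphi$ by zero to $\mathbb Z^n$, and put $\operatorname{gap}(\lambda)=\min_{1\le i\le n}(\lambda_i-\lambda_{i+1})$.

Let $\xi$ be the random walk from $0$ with jumps $\pm e_i$ at rates $a_i^{\pm1}$, and let $\mathcal L$ be its generator. Since $b_l$, $c_l$ and $\gamma_l-1$ are $O(q^l)$, equation (2) gives $|\mathcal L\varphi|\lesssim\min(1,q^{\operatorname{gap}})$.

The drift of $\xi$ has positive gap. Hence $\mathbb P(\operatorname{gap}(\xi_\tau)<c\tau)$ decays exponentially for some $c>0$. Since gap is superadditive,
$$\varepsilon(\lambda)=\int_0^\infty\mathbb E|\mathcal L\varphi(\lambda+\xi_\tau)|\,d\tau$$
is finite and tends to $0$ as $\operatorname{gap}(\lambda)\to\infty$. By Dynkin's formula, $\lim_\tau\mathbb E\varphi(\lambda+\xi_\tau)$ exists and is within $\varepsilon(\lambda)$ of $\varphi(\lambda)$. This limit is a bounded harmonic function of the walk, so it is constant by the Choquet–Deny theorem. Thus $\varphi(\lambda)$ converges as $\operatorname{gap}(\lambda)\to\infty$.

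**Conclusion.** The ratio $K_\lambda(a)/F(\lambda)$ is therefore bounded and tends to a constant as the gap grows. It is harmonic for the chain with rates $H_n(\lambda,\mu)F(\mu)/F(\lambda)$.

These rates are bounded, and the rates of the permitted upward jumps are bounded below. So for each $d$, the chain reaches $\{\operatorname{gap}\ge d\}$ in unit time with probability bounded below, uniformly in its starting point. It therefore reaches this set almost surely. Optional stopping and $d\to\infty$ show that the ratio is constant. Its value at $\lambda=0$ is $1$. $\square$

**Proof of Theorem 1.** First let $T\ge0$. By (7), the pattern sum $F=F_{2n-1}$ of Model I satisfies $H_nF=E(a)F$, and $F(0)=1$. We check the growth condition by induction on $n$. The case $n=1$ is $p_l(a_1)\asymp a_1^l$.

Let $a_n>1$ and $z=1/a_n$, and use the norm $\sup_la_n^{-l}|f(l)|$. The $v_k$ are uniformly bounded. On sequences supported in $[0,m-1]$, the matrix $D_m$ has norm at most some $M\ge1$ depending only on $q$ and $\mathbf t$. Hence
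$$V_m(l,k)\lesssim a_n^{l-k}M^{m-k}.$$
All the other $q$-Pochhammer factors are bounded above and below. So the $(\mu,\nu)$ term of $a^{-\lambda}F(\lambda)$ is at most a constant times
$$\prod_{i<n}(a_ia_n)^{-(\lambda_i-\mu_i)}(Ma_n/a_i)^{\mu_i-\nu_i}.$$
This is summable on the open set where $a_n>1$ and $a_i>Ma_{i+1}$ for all $i<n$.

For the lower bound, keep only $\mu=\lambda$ and $\nu=(\lambda_1,\dots,\lambda_{n-1})$. This term has weight $p_{\lambda_n}(a_n)\asymp a_n^{\lambda_n}$.

Lemma 5 gives $F=K$ on that open set, and hence as Laurent polynomials. The coefficients of $K_\lambda$ solve a nonsingular Gram system whose entries are analytic in $\mathbf t\in(-1,1)^4$. The coefficients of $F$ are also analytic there. So the identity extends to $T<0$. $\square$

**The pattern sums of Model II.** Let $a_1>\dots>a_n>1$. At stage $j$, on interlacing pairs,
$$B^\circ(\mu,\nu)\asymp a_j^{|\mu|-|\nu|},\qquad C^\circ(\lambda,\mu)\asymp a_j^{|\mu|-|\lambda|}.$$
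Summing geometric series with ratios $a_j/a_i$ for $i<j$ and $1/(a_ia_j)$ for $i\le j$ gives $F_N(\lambda)\asymp a^\lambda$ by induction. By (8) and Lemma 5, $F_N=K(a;\mathbf t')$. Both sides are rational in $a$, so this holds for all admissible $a$.

## 6. Proof of Theorem 2

The two rules are the Diaconis–Fill coupling [DF], in the continuous-time form of Borodin and Olshanski [BO]. We include the verification.

If row $k$ lies in $\Lambda_j$, put $\hat G_k=G_k-E(a_1,\dots,a_j)$, and let $\hat G_0=0$. Proposition 4 and the recurrence for $p_l$ give $\hat G_kL_k=L_k\hat G_{k-1}$.

Let $\mathcal G_k$ be the generator of the top $k$ rows. Let $\mathcal K_k(x,\cdot)$ be the pattern weight restricted to patterns with $k$-th row $x$. We prove by induction that
$$\hat G_k\mathcal K_k=\mathcal K_k\mathcal G_k. \tag{12}$$

Put $P=L_k\mathcal K_{k-1}$. The induction hypothesis gives $\hat G_kP=P\mathcal G_{k-1}$. Suppose $P(x,\mathbf u)>0$, $\mathcal G_{k-1}(\mathbf u,\mathbf v)>0$ and $P(x,\mathbf v)=0$. Then
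$$\sum_{y\ne x}G_k(x,y)P(y,\mathbf v)=(P\mathcal G_{k-1})(x,\mathbf v)>0, \tag{13}$$
so rule 2 is well defined. To prove (12) we must show that, whenever $P(y,\mathbf v)>0$,
$$\sum_{\mathbf u}P(x,\mathbf u)\,\mathcal G_k\big((\mathbf u,x),(\mathbf v,y)\big)=\hat G_k(x,y)P(y,\mathbf v).$$

- If $x\ne y$ and $P(x,\mathbf v)>0$, only rule 1 contributes, and it gives the right side.
- If $x\ne y$ and $P(x,\mathbf v)=0$, only rule 2 contributes. The equality in (13) gives the right side.
- If $x=y$, the left side is $(P\mathcal G_{k-1})(x,\mathbf v)-\sum_{y'\ne x}G_k(x,y')P(y',\mathbf v)$. This equals $\hat G_k(x,x)P(x,\mathbf v)$.

Now let $Q=F_N^{-1}\hat G_NF_N$. It is a conservative rate matrix with bounded diagonal. Let $\mathcal G^{xy}$ be the finite block of $\mathcal G_N$ from bottom row $x$ to bottom row $y$. Equation (12) says that $\pi_x\mathcal G^{xy}=Q(x,y)\pi_y$. So for any path $x_0,\dots,x_p$ with holding times $\tau_0,\dots,\tau_p$,
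$$\pi_{x_0}e^{\tau_0\mathcal G^{x_0x_0}}\mathcal G^{x_0x_1}\cdots e^{\tau_p\mathcal G^{x_px_p}}=e^{\tau_0Q(x_0,x_0)}Q(x_0,x_1)\cdots e^{\tau_pQ(x_p,x_p)}\,\pi_{x_p}.$$
The left side is the joint density of the bottom trajectory and the final pattern. The $Q$-chain does not explode, so these densities have total mass one. This proves (a).

The identity $F_N=K$ was proved in Section 5. Since $H_n$ is bounded,
$$e^{\tau Q}(\lambda,\mu)=e^{-\tau E(a)}\frac{K_\mu(a)}{K_\lambda(a)}\sum_{k\ge0}\frac{\tau^k}{k!}H_n^k(\lambda,\mu).$$
The Pieri formula and orthogonality give $H_n^k(\lambda,\mu)=\langle E^kK_\lambda,K_\mu\rangle/\langle K_\mu,K_\mu\rangle$. This proves (b). $\square$

## 7. The diffusions started from $-\infty$

Let $n=\lceil N/2\rceil$. Fix drifts $\eta_1>\dots>\eta_n>0$, the standing assumption of [N, Chapter 8]. Let $\mathsf X$ be the Whittaker diffusion on $\mathbb R^n$ defined there, of type $B$ for even $N$ and type $D$ for odd $N$.

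By [N, Theorem 8.2.1], $\mathsf X$ started at $x$ is the bottom row of a diffusion on real arrays $(x^k_i)$, with $k\le N$ and $i\le\lceil k/2\rceil$. We use two features of that diffusion.

- Its initial law $\sigma^x$ has $x^N=x$ and density proportional to $\exp\big(\phi-\sum_{u\to v}c_{uv}e^{x_u-x_v}\big)$, where $\phi$ is linear and $c_{uv}\in\{1,2\}$. The arrows are $(k-1,i)\to(k,i)$, $(k,i+1)\to(k-1,i)$, and $0\to(2j-1,j)$ for $2j\le N$. The wall vertex has $x_0=0$.
- Its edge satisfies $dx_1^k=dW_k+e^{x_1^{k-1}-x_1^k}d\tau$, with $x_1^0=0$. The $W_k$ are independent Brownian motions with drifts $\eta_1,-\eta_1,\eta_2,-\eta_2,\dots$

Define the polymer free energy
$$\mathcal Z^N(\tau)=\log\int_{0<s_1<\dots<s_N<s_{N+1}=\tau}e^{\sum_k(W_k(s_{k+1})-W_k(s_k))}\,ds_1\cdots ds_N .$$

**Theorem 3.** *Suppose $\mathsf X$ is defined for $\tau>0$ and $\max_i\mathsf X_i(\tau)\to-\infty$ in probability as $\tau\downarrow0$. Then the processes $\mathsf X_1$ and $\mathcal Z^N$ have the same law.*

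Conjecture 8.3.3 of [N] assumes $\mathsf X_i-\mathsf X_{i+1}\to-\infty$ for all $i\le n$, with $\mathsf X_{n+1}=0$. That implies our hypothesis.

*Proof.* The edge equations integrate to
$$e^{x_1^k(\tau)}=e^{W_k(\tau)}\Big(e^{x_1^k(0)}+\int_0^\tau e^{x_1^{k-1}(s)-W_k(s)}ds\Big).$$
Setting every $e^{x_1^k(0)}$ to zero gives $e^{\mathcal Z^N}$ at level $N$. So it suffices to show that each $x_1^k\to-\infty$ in probability under $\sigma^x$ as $\max_ix_i\to-\infty$. The theorem then follows from the Markov property at time $\varepsilon\downarrow0$ and path continuity.

The log-density has nonnegative mixed second derivatives in all variables, including those of the bottom row. By the Holley–Preston inequality [P], $\sigma^x$ is stochastically increasing in $x$. It is therefore enough to treat $x_i=-M(N-2i+2)$ with $M\to\infty$. This is the analogue of O'Connell's scaling in type $A$ [O].

Substitute $x_i^k=-M(k-2i+2)+y_i^k$. Every arrow term acquires the same factor $e^M$. So $y$ has density proportional to $\exp(\phi(y)-e^M\Psi(y))$, where $\Psi=\sum c_{uv}e^{y_u-y_v}$ and $y=0$ on the wall and on the bottom row.

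Every vertex lies on a directed path from the wall to the bottom row with at most $N$ arrows. For $N\ge2$ this gives $\Psi(y)\ge e^{\|y\|_\infty/N}$; for $N=1$ there is nothing to prove. With $\Psi_0=\max_{\|y\|_\infty\le1}\Psi$, dominated convergence gives
$$\mathbb P(\Psi>\Psi_0+1)\le \text{const}\int_{\Psi>\Psi_0+1}e^{\phi-e^M(\Psi-\Psi_0)}\,dy\longrightarrow0 .$$
So $y$ is tight, and $x_1^k=-Mk+y_1^k\to-\infty$ in probability. $\square$
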